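\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\tin}{\mathrm{tree}\textnormal{-}\alpha}

\title{Fractional Tree-Independence-Number-Fragility of Fat Objects
and Independent Packing: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galby, Munaro and Yang proved that \textsc{Max Weight Independent Packing} has a
polynomial-time approximation scheme on efficiently fractionally
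tree-independence-number-fragile classes, and that the intersection graphs of fat objects
in $\mathbb{R}^d$ form such a class. We give a short, self-contained proof of both
statements. Each object is labeled with at most $d$ residues modulo an odd number. Once the
objects carrying any one label are discarded, sorting the others by size gives an
elimination ordering whose bags have bounded independence number. No hierarchy of cells is
constructed. To retain each vertex with frequency $1-1/r$, we use $O(r)$ sets of
tree-independence number $O(r^d)$, where the original bounds are $O(r^d)$ and $O(r^{2d})$,
respectively.
\end{abstract}

\section{Introduction}\label{sec:intro}

A standard way to approximate a packing problem is to give up a small part of the input
and solve the rest exactly. Hochbaum and Maass~\cite{HM85} obtained in this way a
polynomial-time approximation scheme (PTAS) for packing unit squares, and
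Baker~\cite{Bak94} obtained one for \textsc{Independent Set} on planar graphs. Erlebach
et al.~\cite{EJS05} and Chan~\cite{Cha03} later handled disks, and other fat objects, of
arbitrary sizes.

Dvo\v{r}\'ak~\cite{Dvo16} turned the method into a property of graph classes, fractional
treewidth-fragility. It asks for a family of induced subgraphs of bounded treewidth such
that each vertex lies in almost all of them. Large cliques rule this out for geometric
intersection graphs. Following a suggestion of Dvo\v{r}\'ak, Galby, Munaro and
Yang~\cite{GMY23} therefore replaced treewidth by the tree-independence number
$\tin$~\cite{DMS24,Yol18}. They showed that the resulting notion covers fat objects and
still yields PTASes.

Most of the work in their proof concerns fat objects. It adapts an argument of
Dvo\v{r}\'ak et al.~\cite{DGLTU22}. The objects are divided into ranks, and each rank
gets a grid, shifted by a vector times a truncated geometric series. One then proves that
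the grids are nested, arranges their occupied cells into a tree, and checks the axioms of a
tree decomposition geometrically. This suggests the following question.
\begin{center}
\textit{Can the tree decompositions be obtained without building a hierarchy of cells?}
\end{center}
They can: it is enough to sort the objects by size.

\subsection{Our results}

We reprove the main theorem of~\cite{GMY23}. All terms are defined in
Section~\ref{sec:prelim}.

\begin{theorem}[Galby, Munaro and Yang~\cite{GMY23}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] On each efficiently fractionally $\tin$-fragile class, there is a PTAS for
\textsc{Max Weight Independent Packing}.
\item[(b)] For fixed $c$ and $d$, the intersection graphs of $c$-fat collections of objects
in $\mathbb{R}^d$ form an efficiently fractionally $\tin$-fragile class.
\end{enumerate}
\end{theorem}

We keep the two conventions under which the theorem is proved in~\cite{GMY23}. In (a), the
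subgraphs to be packed have at most $h$ vertices, for an arbitrary fixed $h$
(Remark~\ref{rem:h} shows that this is necessary). In (b), a geometric realization is part
of the input.

Part (b) is proved in Section~\ref{sec:fat}. The argument rests on two arithmetic facts: a
power of two divides every larger one, and it is coprime to every odd number. The tree
comes from the usual elimination process, recalled in Section~\ref{sec:orderings}, which
involves no geometry. The bounds improve as well. Our $(1-1/r)$-general cover has at most
$dr+1$ members, each of tree-independence number at most $c(2dr+2)^d$. The corresponding
bounds in~\cite{GMY23} are about $(dr)^d$ and $c(2dr)^{2d}$.

Part (a) is proved in Section~\ref{sec:ptas}. The original proof applies an averaging
argument to an exact algorithm of Dallard et al.~\cite{DMS24}. We keep the averaging
argument, and we derive the exact algorithm from the same elimination process, by a single
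recurrence. Thus the proof of Theorem~\ref{thm:main} quotes no result from these papers.

The ingredients are not new, and their sources are given below. Our contribution is to
combine them in a way that dispenses with the nested grids and the tree of cells.

\subsection{Other related work}

\hspace{\parindent}\textbf{Shifted quadtrees.} The closest earlier argument is
Chan's~\cite{Cha03}. For odd $p$, he shifts a quadtree diagonally by the multiples of $1/p$
and shows that, for all but $d$ of the $p$ shifts, a given object fits in a cell of
comparable size. Our labels are an integer form of this idea. Chan goes on to run a dynamic
program over the cells of the quadtree, which we do not need. For \textsc{Max Weight
Independent Set}, his running time $n^{O(1/\varepsilon^{d-1})}$ is better than that of
Corollary~\ref{cor:fat}, and it is optimal under Gap-ETH~\cite{CKO26}.

\textbf{Orderings.} Describing treewidth by elimination orderings is classical, and our
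bags are the strong reachability sets of unbounded radius (see the survey~\cite{Sie25}).
Dvo\v{r}\'ak et al.~\cite{DMN21} ordered geometric objects by size to bound these sets for
each fixed radius. Our point is that, after one label is discarded, the same ordering works
for unbounded radius.

\textbf{Fractional $\tin$-fragility.} The extended version~\cite{GMY24} of~\cite{GMY23}
gives PTASes for further induced subgraph problems on efficiently fractionally
$\tin$-fragile classes. Munaro~\cite{Mun26} relates the notion to sublinear separators.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For $X\subseteq V(G)$, we write $\alpha(X)$ for the largest
size of an independent subset of $X$, and $N(X)$ for the set of vertices outside $X$ with a
neighbor in $X$. We identify a component with its vertex set. The weight of a set is the sum
of the weights of its elements.

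\textbf{Tree decompositions and covers.} A \emph{tree decomposition} of $G$ consists of a
tree $T$ and \emph{bags} $X_t\subseteq V(G)$, for $t\in V(T)$, such that (T1) the bags cover
$V(G)$, (T2) the ends of each edge share a bag, and (T3) the nodes whose bags contain any
given vertex form a subtree. Its \emph{independence number} is $\max_t\alpha(X_t)$, and
$\tin(G)$ is the minimum of this number over all tree decompositions of $G$. A
\emph{$\beta$-general cover} of $G$ is a non-empty multiset $\mathcal{C}$ of subsets of
$V(G)$ such that every vertex lies in at least $\beta|\mathcal{C}|$ of them.

\begin{definition}
A class is \emph{efficiently fractionally $\tin$-fragile} if, for some function $f$, there
is an algorithm with the following behavior. Given an integer $r\geq1$ and a graph $G$ in
the class, it outputs a $(1-1/r)$-general cover $\mathcal{C}$ of $G$ and, for each
$C\in\mathcal{C}$, a tree decomposition of $G[C]$ with independence number at most $f(r)$.
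For each fixed $r$, it runs in polynomial time.
\end{definition}

\textbf{Fat objects.} A \emph{box of size $s$} is a closed axis-aligned cube in
$\mathbb{R}^d$ with side length $s$. An \emph{object} is a bounded subset of $\mathbb{R}^d$
with at least two points. It need not be convex or connected. Its \emph{size} is that of a
smallest box containing it. The \emph{intersection graph} of a finite collection of objects
has a vertex $v$ for each object $O_v$, and distinct $u,v$ are adjacent when
$O_u\cap O_v\neq\varnothing$. Our algorithm reads only this graph and a smallest enclosing
box of each object.

\begin{definition}
A collection of objects is \emph{$c$-fat} if, for every $s>0$, each box of size $s$ meets at
most $c$ members of any subcollection of pairwise disjoint objects of size at least $s$.
\end{definition}

In~\cite{GMY23}, these members are required to be pierced by $c$ points. As they are
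disjoint, the two conditions are the same.

\textbf{Independent packings.} Let $\mathcal{H}=\{H_j\}_{j\in J}$ be a finite family of
connected non-null subgraphs of $G$. The \emph{conflict graph} $G(\mathcal{H})$ has vertex
set $J$, and distinct $i,j$ are adjacent when $H_i$ and $H_j$ share a vertex or are joined
by an edge of $G$~\cite{CH06}. An \emph{independent packing} is an independent set of
$G(\mathcal{H})$. Given $G$, $\mathcal{H}$ and $w\colon J\to\mathbb{Q}_+$, \textsc{Max Weight
Independent Packing} asks for one of maximum weight. A \emph{PTAS} finds, for each fixed
$\varepsilon>0$ and in polynomial time, a solution of weight at least $1-\varepsilon$ times
the optimum.

\section{Elimination orderings and tree-independence number}\label{sec:orderings}

Let $\prec$ be a linear ordering of $V(G)$. For each vertex $v$, define
\[
K_v=\text{the component of } G[\{u:u\preceq v\}] \text{ containing } v,
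\qquad B_v=\{v\}\cup N(K_v).
\]
Note that
\begin{equation}\label{eq:order}
u\preceq v\preceq x\qquad\text{for all } u\in K_v \text{ and } x\in B_v.
\end{equation}
The \emph{independence number} of $\prec$ is $\max_v\alpha(B_v)$.

Delete the vertices one at a time, from last to first. Then $K_v$ is the component
containing $v$ just before $v$ is deleted. Each component of $G[K_v]-v$ stays intact until
its last vertex $u$ is deleted, so it equals $K_u$. We call $u$ a \emph{child} of $v$.
Likewise, each component of $G$ equals $K_u$ for its last vertex $u$, which we call a
\emph{root}. This defines a rooted forest on $V(G)$. We have $N(K_u)=\varnothing$ if $u$ is
a root, and
\begin{equation}\label{eq:child}
v\in N(K_u)\subseteq B_v\qquad\text{if } u \text{ is a child of } v.
\end{equation}

\begin{lemma}\label{lem:tree}
From an ordering of an $n$-vertex graph $G$ with independence number at most $k$, one can
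compute in $O(n^2)$ time a tree decomposition of $G$ with independence number at most $k$.
\end{lemma}

\begin{proof}
Join the roots of the forest by a path, and give the node $v$ the bag $B_v$. Since
$v\in B_v$, (T1) holds. If $uv$ is an edge and $u\prec v$, then $u,v\in B_u$, so (T2) holds.
If $x\in B_u$ and $u\neq x$, then $x\in N(K_u)$, so $u$ has a parent, whose bag contains $x$
by~\eqref{eq:child}. Hence, moving up from $u$, we stay in bags containing $x$ until we reach
the node $x$. This gives (T3).

The bags can be computed from first to last. Indeed, $B_v$ consists of $v$, its later
neighbors, and the sets $N(K_u)=B_u\setminus\{u\}$ for the children $u$ of $v$. Moreover, the
parent of $u$, if any, is the first vertex of $N(K_u)$. The time is linear in the total size
of $G$ and the bags.
\end{proof}

\section{Fractional \texorpdfstring{$\tin$}{tree-alpha}-fragility of fat objects}
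\label{sec:fat}

The following is a quantitative form of Theorem~\ref{thm:main}(b).

\begin{theorem}\label{thm:fat}
Let $G$ be the intersection graph of a $c$-fat collection of objects in $\mathbb{R}^d$, let
$r\geq1$ be an integer, and let $p$ be the odd number in $\{dr,dr+1\}$. In time polynomial in
$r$ and the input size, one can compute a $(1-1/r)$-general cover $C_0,\dots,C_{p-1}$ of $G$
and, for each $j$, a tree decomposition of $G[C_j]$ with independence number at most
$c(2p)^d$.
\end{theorem}

We first describe the idea for disks in the plane. Color the lines $x=m$ and $y=m$, for
$m\in\mathbb{Z}$, with $m\bmod p$. A disk of diameter just below $2^k$ takes notice only of
the lines for which $2^k$ divides $m$, so it meets at most two lines that it notices. Choose
a color and discard the disks that meet a noticed line of that color. A line noticed by a
disk is also noticed by all smaller disks. Therefore no chain of smaller disks starting at a
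surviving disk can get far away from it, and only a few disjoint larger disks can touch
such chains.

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
Let $s_v$ be the size of $O_v$ and let $I_v^1\times\dots\times I_v^d$ be its given enclosing
box. Rescale so that $s_v\geq1$ for all $v$, and let $t_v$ be the power of two with
$s_v<t_v\leq2s_v$.\footnote{Single points could also be allowed as objects. Ignore them when
rescaling, give them $t_v=1$, and note in Claim~\ref{cl:bags} that the bag of a point is a
clique.} Whenever a multiple $m$ of $t_v$ lies in one of $I_v^1,\dots,I_v^d$, we call
$m\bmod p$ a \emph{label} of $v$. For $j=0,\dots,p-1$, let
\[
C_j=\{v\in V(G): j \text{ is not a label of } v\}.
\]

\begin{claim}
The sets $C_0,\dots,C_{p-1}$ form a $(1-1/r)$-general cover of $G$.
\end{claim}

\begin{claimproof}
Each interval $I_v^i$ is shorter than $t_v$, so it contains at most one multiple of $t_v$.
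Thus $v$ has at most $d$ labels, and it lies in at least $p-d\geq(1-1/r)p$ of the sets.
\end{claimproof}

\begin{claim}\label{cl:bags}
Any ordering of $G[C_j]$ by non-decreasing size has independence number at most $c(2p)^d$.
\end{claim}

\begin{claimproof}
Fix $v\in C_j$, and take $K_v$ and $B_v$ in $G[C_j]$. Call an integer $m$ a \emph{wall} if
\[
m\equiv0\pmod{t_v}\qquad\text{and}\qquad m\equiv j\pmod p.
\]
Since $t_v$ and $p$ are coprime, the walls form a residue class modulo $pt_v$.

If $u\in K_v$, then $s_u\leq s_v$ by~\eqref{eq:order}, so $t_u$ divides $t_v$ and hence
every wall. As $j$ is not a label of $u$, no interval $I_u^i$ contains a wall. Since $K_v$ is
connected, $\bigcup_{u\in K_v}I_u^i$ is an interval for each $i$. It lies between two
consecutive walls, so its length is at most $pt_v\leq2ps_v$. Hence all objects of $K_v$ lie
in one box $R$ of size $2ps_v$.

Every object of $B_v$ meets an object of $K_v$, and so meets $R$. By~\eqref{eq:order}, its
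size is at least $s_v$. As $R$ is a union of $(2p)^d$ boxes of size $s_v$, fatness gives
$\alpha(B_v)\leq c(2p)^d$.
\end{claimproof}

The algorithm computes the labels by rounding, sorts the objects by size, and applies
Lemma~\ref{lem:tree} to each of the $p$ graphs $G[C_j]$.
\end{proof}

\section{PTASes}\label{sec:ptas}

\subsection{Exact packing along an ordering}

The next two lemmas reprove the exact algorithm of Dallard et al.~\cite{DMS24} in terms of
orderings. The passage to the conflict graph follows their approach. A reader who accepts
their algorithm, as~\cite{GMY23} does, may go directly to Section~\ref{sec:average}.

\begin{lemma}\label{lem:dp}
Given an $n$-vertex graph with vertex weights $w$ and an ordering with independence number
at most $k$, one can find a maximum-weight independent set with $n^{k+O(1)}$ operations.
\end{lemma}

\begin{proof}
For a vertex $v$ and an independent set $S\subseteq N(K_v)$, let $M(v,S)$ be the maximum
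weight of a set $I\subseteq K_v$ such that $I\cup S$ is independent. Once we decide whether
$v\in I$, the rest of $I$ can be chosen separately in each component of $G[K_v]-v$. Hence
\[
M(v,S)=\max_{S'}\Big(w(S'\setminus S)+\sum_{u\text{ child of }v}
M\big(u,S'\cap N(K_u)\big)\Big),
\]
where $S'$ ranges over those of the two sets $S$ and $S\cup\{v\}$ that are independent.
Since $|S|\leq k$, there are at most $n(n+1)^k$ values, and we compute them from the first
vertex to the last. The optimum is the sum of $M(v,\varnothing)$ over the roots $v$, and
retracing the choices gives an optimal set.
\end{proof}

\begin{lemma}\label{lem:conflict}
Let $\mathcal{H}=\{H_j\}_{j\in J}$ be a finite family of connected non-null subgraphs of $G$.
From a tree decomposition $(T,\{X_t\})$ of $G$ with independence number at most $k$, one can
compute in polynomial time an ordering of $G(\mathcal{H})$ with independence number at most
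$k$.
\end{lemma}

\begin{proof}
Root $T$, and let $T_j$ be the set of nodes whose bags meet $H_j$. By (T1)--(T3) and the
connectivity of $H_j$, this is a non-empty subtree, and $T_i$ meets $T_j$ whenever $i$ and
$j$ are adjacent in $G(\mathcal{H})$. Order $J$ by the depth of the top node of $T_j$,
deepest first.

Fix $j$, let $t$ be the top node of $T_j$, and take $K_j$ and $B_j$ in $G(\mathcal{H})$. The
union $U=\bigcup_{i\in K_j}T_i$ is a subtree that contains $t$ and, by~\eqref{eq:order}, no
node of smaller depth. So $t$ is the top node of $U$. For $i\in B_j$, the subtree $T_i$ meets
$U$ and, by~\eqref{eq:order}, has a node no deeper than $t$. Therefore $t\in T_i$, that is,
$H_i$ meets $X_t$. Given an independent set $I\subseteq B_j$, pick a vertex of $H_i$ in $X_t$
for each $i\in I$. These vertices are distinct and pairwise non-adjacent in $G$, so
$|I|\leq k$.
\end{proof}

\subsection{Packing in efficiently fractionally
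\texorpdfstring{$\tin$}{tree-alpha}-fragile classes}\label{sec:average}

It remains to average over the cover, as in~\cite{Dvo16,GMY23}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix $h$ and $\varepsilon$, and let $r=\lceil h/\varepsilon\rceil$. Let
$(G,\{H_j\}_{j\in J},w)$ be an instance with $G$ in the class and $|V(H_j)|\leq h$ for all
$j$. Compute a $(1-1/r)$-general cover $\mathcal{C}$ of $G$, with tree decompositions of
independence number at most $f(r)$. For $C\in\mathcal{C}$, let
$J_C=\{j\in J:V(H_j)\subseteq C\}$. Members of $J_C$ conflict in $G[C]$ exactly when they
conflict in $G$. So Lemma~\ref{lem:conflict} applied to $G[C]$, followed by
Lemma~\ref{lem:dp}, finds a heaviest independent packing contained in $J_C$. We return the
best of these $|\mathcal{C}|$ packings. The running time is $|J|^{f(r)}$ times a polynomial
in the sizes of the input and of the decompositions.

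Each vertex is missing from at most $|\mathcal{C}|/r$ members of $\mathcal{C}$. Hence each
$j\in J$ is missing from at most $h|\mathcal{C}|/r\leq\varepsilon|\mathcal{C}|$ of the sets
$J_C$. For an optimal packing $P$, this gives
\[
\frac{1}{|\mathcal{C}|}\sum_{C\in\mathcal{C}}w(P\cap J_C)\geq(1-\varepsilon)\,w(P).
\]
Some packing $P\cap J_C$ thus has weight at least $(1-\varepsilon)w(P)$, and so does the one
we return.
\end{proof}

Using the cover from Theorem~\ref{thm:fat} in this proof gives the following.

\begin{corollary}\label{cor:fat}
Fix $c$ and $d$. On intersection graphs of $c$-fat collections in $\mathbb{R}^d$, given with
a realization, \textsc{Max Weight Independent Packing} for subgraphs with at most $h$ vertices
can be approximated within a factor $1-\varepsilon$, for $0<\varepsilon<1$, in time
$L^{O((h/\varepsilon)^d)}$, where $L$ is the input size.
\end{corollary}

\begin{remark}\label{rem:h}
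The bound on the order of the subgraphs cannot be dropped unless $\mathsf{P}=\mathsf{NP}$.
Let $F$ be any graph on $\{1,\dots,n\}$, and let $G$ be the grid graph on
$\{1,\dots,2n\}^2\times\{1,2,3\}$. This is the intersection graph of the closed balls of
diameter $1$ centered at the grid points, which form a fat collection. Let $H_i$ be induced
by all vertices of the form $(2i,y,1)$ or $(x,2i,3)$, together with the vertices $(2i,2j,2)$
for which $j=i$ or $ij\in E(F)$. Each $H_i$ is connected, and the conflict graph is $F$. A
PTAS for subgraphs of unbounded order would therefore give one for \textsc{Independent Set}
on all graphs, which does not exist unless $\mathsf{P}=\mathsf{NP}$~\cite{ALMSS98}.
\end{remark}

\end{document}
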